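\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Ques}[thm]{Question}

\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title[A weighted degree and the containment problem]{A weighted degree and the containment problem for points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bocci and Harbourne found all containments $I^{(m)}\subseteq I^r$ for the ideal $I$ of any number of points on a smooth conic, and for the ideal of at most nine general points of $\PP^2$. We give a short proof of these results, in every characteristic. It rests on one observation: a form in $I^{(r)}$ belongs to $I^r$ once a suitable weighted degree of the form is large enough. For the conic, the only tools are B\'ezout's theorem and multiplication of binary forms.
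\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic, and let $R=k[x_0,x_1,x_2]$. Let $I\subset R$ be the ideal of a set $Z=p_1+\cdots+p_n$ of $n\ge1$ distinct points of $\PP^2$. The {\it symbolic power}
$$I^{(m)}=I(p_1)^m\cap\cdots\cap I(p_n)^m$$
is spanned by the forms of order at least $m$ at every $p_i$. The containment problem asks for the pairs of positive integers $(m,r)$ with $I^{(m)}\subseteq I^r$. Its asymptotic form asks for the {\it resurgence} \cite{BH1}
$$\rho(I)=\sup\{m/r : I^{(m)}\not\subseteq I^r\}.$$
By \cite{ELS} and \cite{HoH}, containment always holds for $m\ge 2r$. For smaller $m$ the answer depends on the points, and Bocci and Harbourne \cite{BH2} determined it in the following cases.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
points & $I^{(m)}\subseteq I^r$ exactly when & $\rho(I)$\\ \hline
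on a smooth conic, $n$ even or $n=1$ & $m\ge r$ & $1$\\
on a smooth conic, $n\ge3$ odd & $nm\ge(n+1)r-1$ & $(n+1)/n$\\
$6$ general & $12m\ge 15r-5$ & $5/4$\\
$7$ general & $7m\ge 8r$ or $m=r=1$ & $8/7$\\
$8$ general & $12m\ge 17r-4$ or $m=r=1$ & $17/12$\\
$9$ generic & $3m\ge 4r-1$ & $4/3$
\end{tabular}
\end{center}

The first two rows are their main theorem \cite[Theorem 3.4]{BH2}. Its proof takes place on the blow up of the points. It uses results on normal generation and on resolutions of fat points, together with Ramanujam vanishing, to obtain a multiplication theorem for nef divisors \cite[Proposition 2.4]{BH2}. The fixed parts of $I^r$ and $I^{(m)}$ are then computed in each degree and compared, according to the parity of $m$. The cases of $3$, $6$, $8$ and $9$ points use the regularity criterion of \cite{BH1}, and $7$ points need another multiplication argument. Later work on points on a smooth conic, in \cite[Lemma 3.11]{HaH} and \cite[Section 5]{BCH}, also draws on \cite[Proposition 2.4]{BH2}. The resolutions in \cite[Section 2]{NS} offer a different way to handle the powers of $I$ for $7$ points, but we know of no other proof of the table.

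Here we prove the whole table without any of these results. Choose a smooth curve $f=0$ of degree at most $3$ through the points, and modify the degree of a form by counting each factor $f$ as having degree $d$, for a suitable $d\ge\deg f$. A short induction (Proposition \ref{key}) shows that a form in $I^{(r)}$ of modified degree at least $rd$ lies in $I^r$; for $7$ points the bound is $rd+1$. On a conic, B\'ezout's theorem then gives all the containments and a product of chords gives all the failures. No graded piece of $I^r$ or $I^{(m)}$ has to be computed.

Several ingredients are borrowed. Restricting to a curve and dividing by its equation is Castelnuovo's classical method. It is used throughout \cite{BH2}, where the order of vanishing along the conic is also the deciding invariant. A weighted inequality of the same kind as ours occurs in Denkert and Janssen's description, by explicit bases, of the powers of the ideal of almost collinear points \cite{DJ}. Valuations are used to compute asymptotic resurgence in \cite{DFMS}. In Section \ref{gen}, the divisors $D_i$ and $N$, the nefness argument, and the obstructions given by the ninth base point ($n=8$) and the fixed cubic ($n=9$) all come from \cite{BH2}; we prove what we need about them.

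\section{Background}

We write $J_t$ for the degree $t$ part of a homogeneous ideal $J$, and set $I^0=I^{(0)}=R$. Since $I^m\subseteq I^{(m)}$, comparing least degrees shows that $I^{(m)}\subseteq I^r$ forces $m\ge r$. Also, a product of $r$ forms of total degree less than $rd$ has a factor of degree less than $d$. Hence, for every $d$,
\begin{equation}\label{low}
\text{if $t<rd$, then $(I^r)_t$ lies in the ideal generated by $I_0,\dots,I_{d-1}$.}
\end{equation}

Apart from the pair $(1,1)$, each criterion in the table has the form $m\ge\lambda r-\mu$ with $\mu\ge0$. Such a criterion gives $\rho(I)=\lambda$. Indeed, failure of containment implies $m/r<\lambda$, and if $m/r<\lambda$ then containment fails for $(jm,jr)$ with $j\gg0$. So only the criteria need proof.

The first lemma is classical; see \cite{Mu} for arbitrary genus. For points on a conic only the case $g=0$ is used.

\begin{lem}\label{mult}
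Let $A$ and $B$ be line bundles of degrees $a\ge2g$ and $b\ge3g$ on a smooth projective curve of genus $g\le1$. Then $H^0(A\otimes B)$ is spanned by products of a section of $A$ and a section of $B$.
\end{lem}

\begin{proof}
For $g=0$, a monomial of degree $a+b$ in two variables is a product of monomials of degrees $a$ and $b$.

Let $g=1$. By Riemann--Roch, a line bundle of degree $e>0$ has $h^0=e$, and it has no base points if $e\ge2$. If $a\ne b$, we may assume $2\le a<b$. Take sections $s,s'$ of $A$ with no common zero. The spaces $sH^0(B)$ and $s'H^0(B)$ meet in $ss'H^0(B\otimes A^{-1})$, so their sum has dimension $2b-(b-a)=a+b$, as required. If $a=b$, pick a point $x$ and apply this to $A(-x)$ and $B$. The span of the products contains the hyperplane of sections vanishing at $x$, and it also contains a product that is nonzero at $x$.
\end{proof}

For the rest of this section, let $C$ be a smooth plane curve through $Z$, of degree $c\le3$ and genus $g$, with equation $f$. Fix an integer $d$ such that
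$$d\ge c\qquad\text{and}\qquad cd-n\ge 2g.$$
Write a nonzero form as $F=f^qG$ with $f\nmid G$, and define its {\it weight} by
$$w(F)=dq+\deg G.$$
Then $w(F)\ge\deg F$ and $w(fF)=w(F)+d$. Because $f$ has order exactly $1$ at each $p_i$, dividing by $f$ lowers the order at $p_i$ by exactly $1$.

\begin{lem}\label{bezout}
Every nonzero form $F\in I^{(m)}$ has $w(F)\ge nm/c$.
\end{lem}

\begin{proof}
The form $G$ has order at least $m-q$ at each $p_i$, so $c\deg G\ge n(m-q)$ by B\'ezout's theorem. Add to this the inequality $cdq\ge nq$.
\end{proof}

Put $\eta=1$ if $c=3$ and $3d-n=2$, and $\eta=0$ otherwise. In our applications $\eta=1$ occurs only for seven general points.

\begin{prop}\label{key}
If $F\in I^{(r)}$ is a nonzero form with $w(F)\ge rd+\eta$, then $F\in I^r$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If $F=fF'$, then $F'\in I^{(r-1)}$ and $w(F')\ge(r-1)d+\eta$. Hence $F\in fI^{r-1}\subseteq I^r$.

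Otherwise $t=\deg F=w(F)\ge rd+\eta$. Put $e=t-(r-1)d\ge d+\eta$, and consider
$$A=\OO_C(d)(-Z),\qquad B=\OO_C(e)(-Z).$$
Their degrees are at least $2g$ and $3g$, respectively. The restriction $F|_C$ is a section of $\OO_C(t)(-rZ)=A^{r-1}\otimes B$. By repeated use of Lemma \ref{mult}, it is a sum of products of $r-1$ sections of $A$ and one section of $B$. On a plane curve every section of $\OO_C(j)$ is the restriction of a form, so these sections lift to $I_d$ and $I_e$. We obtain $P\in(I^r)_t$ with $P|_C=F|_C$, that is,
$$F=P+fF'.$$
Here $F'\in I^{(r-1)}$, since $F-P\in I^{(r)}$. If $F'\neq0$, then $w(F')\ge\deg F'=t-c\ge(r-1)d+\eta$. By induction $F'\in I^{r-1}$, and so $F\in I^r$.
\end{proof}

\section{Points on Smooth Conics}

\begin{thm}[{\cite[Theorem 3.4]{BH2}}]\label{conic}
Let $I$ be the ideal of $n$ distinct points of a smooth conic, and let $m,r\ge1$.
\begin{itemize}
\item[(a)] For $n$ even or $n=1$, we have $I^{(m)}\subseteq I^r$ exactly when $m\ge r$. Hence $\rho(I)=1$.
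\item[(b)] For odd $n\ge3$, we have $I^{(m)}\subseteq I^r$ exactly when $nm\ge(n+1)r-1$. Hence $\rho(I)=(n+1)/n$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $C$ be the conic if $n\ge4$, and a line through the points if $n\le2$. Take $d=n/c$. By Lemma \ref{bezout} the nonzero forms in $I^{(m)}$ have weight at least $md$, so $I^{(m)}=I^m$ by Proposition \ref{key}.

(b) Let $C$ be the conic and take $d=(n+1)/2$. The stated inequality is equivalent to
$$\lceil nm/2\rceil\ge rd.$$
If it holds, then $m\ge r$. So every nonzero form in $I^{(m)}$ lies in $I^{(r)}$, and it has weight at least $rd$ by Lemma \ref{bezout}. By Proposition \ref{key} it lies in $I^r$.

Suppose it fails. Write out the list $p_1,\dots,p_n$ a total of $m$ times in a row, and cut the result into $\lceil nm/2\rceil$ blocks of one or two consecutive entries. No block repeats a point. Choose a line through the points of each block. The product $F$ of their equations lies in $I^{(m)}$, has degree less than $rd$, and is not divisible by the irreducible quadratic form $f$. But by B\'ezout's theorem $f$ divides every form in $I$ of degree less than $d$. So $F\notin I^r$ by \eqref{low}.
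\end{proof}

\section{General Points}\label{gen}

Theorem \ref{conic} covers $n\le5$ general points, so let $6\le n\le9$. General points then lie on a smooth cubic $C$, with equation $f$, and satisfy $I_2=0$ and $\dim I_3=10-n$. Weights will be taken with respect to $C$.

For $n\le8$ let $X$ be the blow up of the points. Denote by $L$ the pullback of a line and by $E_i$ the exceptional curves, and put $E=E_1+\cdots+E_n$. Nonzero forms in $(I^{(m)})_t$ correspond, up to scalars, to effective divisors of class $tL-mE$. We write $C=3L-E=-K_X$ also for the proper transform of the cubic.

We use the standard fact that, for $n\le 8$, the class $-K_X$ is ample when no three of the points are collinear, no six are on a conic, and no cubic through eight of them is singular at one of the eight \cite[Th\'eor\`eme 1]{De}. General points satisfy these conditions. Consequently {\it an effective divisor $\Gamma$ with $C\cdot\Gamma=1$ is prime}. Define classes as follows.

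\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccc}
$n$ & $D_i$ & $D=\sum_iD_i=nbL-aE$ & $N=aL-bE$\\ \hline
$6$ & $2L-E+E_i$ & $12L-5E$ & $5L-2E$\\
$7$ & $3L-E-E_i$ & $21L-8E$ & $8L-3E$\\
$8$ & $6L-2E-E_i$ & $48L-17E$ & $17L-6E$
\end{tabular}
\end{center}

In every row
$$C\cdot D_i=1,\qquad N\cdot D_i=0,\qquad N^2=1,\qquad N\cdot C=3,\qquad 3N=C+D.$$
By counting linear conditions, a class $tL-\sum m_iE_i$ with $t,m_i\ge0$ is effective if $\binom{t+2}2>\sum\binom{m_i+1}2$. This applies to $N$ and to each $D_i$, so we may regard $D_i$ as a prime divisor.

\begin{lem}\label{alpha}
Let $6\le n\le8$ and $m\ge1$. Then $(I^{(m)})_t\ne0$ if and only if $at\ge nbm$. If this holds and $t\le3m$, then
$$tL-mE=xD+yN+zC$$
for some integers $x,z\ge0$ and $0\le y\le2$.
\end{lem}

\begin{proof}
The class $N$ is nef, since it meets every component of $C+\sum D_i=3N$ nonnegatively. So $(I^{(m)})_t\neq0$ implies $at-nbm=N\cdot(tL-mE)\ge0$.

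Conversely, let $at\ge nbm$. If $t>3m$, use a multiple of $f^m$. If $t\le 3m$, write $3m-t=3x+y$ with $x\ge0$ and $0\le y\le2$, and put $z=m-ax-by$. The displayed identity holds because $nb=3a-3$ and $a=3b-1$. Intersecting it with $N$ gives $y+3z\ge0$. So $z\ge0$, and the class is effective.
\end{proof}

\begin{prop}[{\cite[Proposition 4.1]{BH2}}]
For $6$ general points, $I^{(m)}\subseteq I^r$ exactly when $12m\ge15r-5$. Hence $\rho(I)=5/4$.
\end{prop}

\begin{proof}
Equality is impossible modulo $3$, so by Lemma \ref{alpha} the condition says that $(I^{(m)})_{3r-1}=0$. This is necessary because $(I^r)_{3r-1}=0$. If it holds, all nonzero forms in $I^{(m)}$ have degree at least $3r$. One of them is $f^m$, so $m\ge r$, and Proposition \ref{key} with $d=3$ gives the containment.
\end{proof}

\begin{prop}[{\cite[Proposition 4.3]{BH2}}]
For $7$ general points, $I^{(m)}\subseteq I^r$ exactly when $7m\ge8r$ or $m=r=1$. Hence $\rho(I)=8/7$.
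\end{prop}

\begin{proof}
Let $\delta_i\in I_3$ be the cubic corresponding to $D_i$. As $D_i$ is prime, $\delta_i$ is irreducible and has order exactly $2$ at $p_i$. Put $\Delta=\delta_1\cdots\delta_7\in(I^{(8)})_{21}$. We have $D_i^2=-1$ and $D_i\cdot D_j=0$ for $i\ne j$. So any nonnegative integer combination of the $D_i$ is the only effective divisor in its class.

Let $7m\ge8r$ and $0\ne F\in(I^{(m)})_t$. By Lemma \ref{alpha}, $8t\ge21m\ge24r$. If $t>3r$, then $F\in I^r$ by Proposition \ref{key} with $d=3$ and $\eta=1$. If $t=3r$, then $(m,r)=(8j,7j)$ for some $j$, and $tL-mE=jD$. So $F$ is a scalar multiple of $\Delta^j\in I^{7j}$. The case $m=r=1$ is trivial.

For the converse we first show that
\begin{equation}\label{seven}
\text{if $F\in(I^r)_{3r}$ has order at least $r+j$ at $p_1$, then $\delta_1^{\,j}$ divides $F$.}
\end{equation}
Choose a basis $u,v,\delta_1$ of $I_3$. Only multiples of $\delta_1$ in $I_3$ are singular at $p_1$, so $u$ and $v$ give local parameters there. Since $I_2=0$, we can write $F=\sum_i\delta_1^{\,i}P_i(u,v)$, where $P_i$ is a binary form of degree $r-i$. If $P_i\ne0$, the $i$th term has order exactly $r+i$ at $p_1$. These orders are distinct, so $P_i=0$ for $i<j$. This proves \eqref{seven}.

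Now let $7m<8r$ and $(m,r)\ne(1,1)$. We may assume $m\ge r$. If $m=r\ge2$, take conics through the $p_i$ with $i$ in $\{1,2,3,4,5\}$, in $\{1,4,5,6,7\}$ and in $\{1,2,3,6,7\}$. Their product times $f^{r-2}$ lies in $(I^{(r)})_{3r}$, has order at least $r+1$ at $p_1$, and is not divisible by $\delta_1$. If $j=m-r\ge1$, take a conic $Q$ through $p_1,p_4,p_5,p_6,p_7$. Then $Q\delta_2\delta_3\in(I^{(3)})_8$, and
$$\Delta^{j-1}(Q\delta_2\delta_3)^3f^{\,8r-7m-1}$$
lies in $(I^{(m)})_{3r}$ and is not divisible by $\delta_1^{\,j}$. In both cases \eqref{seven} shows that our form is not in $I^r$.
\end{proof}

\begin{prop}[{\cite[Proposition 4.4]{BH2}}]
For $8$ general points, $I^{(m)}\subseteq I^r$ exactly when $12m\ge17r-4$ or $m=r=1$. Hence $\rho(I)=17/12$.
\end{prop}

\begin{proof}
Put $t=4r-1$, so that the inequality is equivalent to $17t<48m$. If it holds, then $m\ge r$, and by Lemma \ref{alpha} all nonzero forms in $I^{(m)}$ have degree at least $4r$. Proposition \ref{key} with $d=4$ gives the containment.

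The case $m=1$ is clear, so it remains to show that containment fails when $17t\ge48m$ and $m\ge2$. Since $C^2=1$, the pencil $|C|$ consists of prime divisors and has a base point $p$. An effective divisor $\Gamma\notin|C|$ with $C\cdot\Gamma=1$ must miss $p$. Otherwise a member of $|C|$ through a second point of $\Gamma$ would be a different prime divisor meeting $\Gamma$ twice. In particular $p$ lies on no $E_i$. Thus $p$ is a point of $\PP^2\setminus Z$ at which $I_3$ vanishes, and by \eqref{low} so does $(I^r)_t$.

Call a class {\it good} if it contains an effective divisor missing $p$. It suffices to show that $tL-mE$ is good. Sums of good classes are good, and $L$ is good. So are
\begin{align*}
D&=D_1+\cdots+D_8, & N&=D_1+D_2+(5L-2E+E_1+E_2),\\
2C&=D_1+E_1, & 3C&=D_1+(L-E_2-E_3)+(2L-E_4-\cdots-E_8),
\end{align*}
because each summand is an effective class $\Gamma\ne C$ with $C\cdot\Gamma=1$. (For the classes in parentheses, count conditions.) Hence $zC$ is good for all $z\ge0$ except $z=1$.

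If $t>3m$, then $tL-mE=(t-3m)L+mC$ is good. If $t\le3m$, write $tL-mE=xD+yN+zC$ as in Lemma \ref{alpha}. We are done unless $z=1$. In that case $4r-1=48x+17y+3$, so $4$ divides $y$, and $y=0$. Then $x\ge1$ because $m\ge2$, and $xD+C=(x-1)D+3N$ is good.
\end{proof}

For nine points the open condition depends on $m$, as it does in \cite{BH2}. We require that $\OO_C(3j)(-jZ)$ be nontrivial for $1\le j\le m$. This is an open condition by semicontinuity. It is nonempty because, with $C$ and $p_1,\dots,p_8$ fixed, it excludes only finitely many $p_9\in C$. Generic points satisfy it for all $m$.

\begin{prop}[{\cite[Proposition 4.5]{BH2}}]
Given $m,r\ge1$, for $9$ general points we have $I^{(m)}\subseteq I^r$ exactly when $3m\ge4r-1$. Hence $\rho(I)=4/3$ for $9$ generic points.
\end{prop}

\begin{proof}
Take $d=4$, and let $F=f^qG\in I^{(m)}$ be a form with $f\nmid G$. If $q\ge m$, then $w(F)\ge4m\ge3m+1$. If $j=m-q\ge1$, then $G|_C$ is a nonzero section of $\OO_C(\deg G)(-jZ)$. The bundle $\OO_C(3j)(-jZ)$ is nontrivial of degree $0$, so $\deg G\ge3j+1$, and again $w(F)\ge3m+1$. If $3m+1\ge4r$, then $m\ge r$, and Proposition \ref{key} gives the containment.

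Suppose $3m+1<4r$. As $f$ spans $I_3$, it divides every element of $(I^r)_{3m+1}$ by \eqref{low}. Put $V_j=(I^{(j)})_{3j+1}$. For $j\ge1$, restriction maps $V_j$ to the $3$-dimensional space $H^0(\OO_C(3j+1)(-jZ))$, with kernel $fV_{j-1}$. Since $\dim V_0=3$, we get $\dim V_{m-1}\le3m$. On the other hand
$$\dim V_m\ge\binom{3m+3}2-9\binom{m+1}2=3m+3.$$
So some element of $V_m$ is not divisible by $f$, and it is not in $I^r$.
\end{proof}

\section{Examples and Questions}

On a conic, Proposition \ref{key} has a converse, so it decides membership in $I^r$ one form at a time.

\begin{Ex}
Take $n\ge3$ points on a smooth conic $f=0$, and let $d=\lceil n/2\rceil$. By Lemma \ref{bezout}, every nonzero form in $I$ has weight at least $d$. Weights add in products, and a nonzero sum of forms of equal degree has weight at least the least weight of its terms. Together with Proposition \ref{key}, this shows that for every nonzero form $F$,
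$$F\in I^r\quad\Longleftrightarrow\quad F\in I^{(r)}\ \text{ and }\ w(F)\ge rd.$$
For instance, let $n=5$ and let $\Pi$ be the product of the five sides of a pentagon with vertices $p_1,\dots,p_5$. Then $f^i\Pi^j$ has order $i+2j$ at each point and weight $3i+5j$. It therefore lies in $I^r$ exactly when $3i+5j\ge3r$.
\end{Ex}

\begin{Ques}
For which other finite sets in $\PP^2$ are there a smooth curve $f=0$ through the points and an integer $d\ge\deg f$ such that the displayed equivalence holds for all $r$?
\end{Ques}

\end{document}
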